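\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\lro}{\overset{\mathcal{O}}{\longleftrightarrow}}
\newcommand{\lrv}{\overset{\mathcal{V}}{\longleftrightarrow}}
\DeclareMathOperator{\cross}{Cross}
\DeclareMathOperator{\cir}{Circ}
\DeclareMathOperator{\interior}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{An elementary proof of sharpness\\ for planar Poisson Boolean percolation}
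\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahlberg, Tassion and Teixeira proved that Poisson Boolean percolation in the plane has a sharp phase transition, with the box-crossing property at criticality, whenever the radii have a finite second moment. We give a short proof of their theorem under the same hypothesis. Its two difficult steps are both carried out by conditioning on one occupied cluster.
\begin{itemize}
\item Reflecting the cluster gives a Russo-Seymour-Welsh inequality which involves a single scale, treats the occupied and vacant sets at once, and does not depend on the radius distribution.
\item Applying the FKG inequality to the discs that touch the cluster gives the sharp threshold, without discretization, influence inequalities or decision trees.
\end{itemize}
Apart from plane topology, we use only the FKG inequality and basic properties of Poisson processes.
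\end{abstract}

\tableofcontents

\section{Introduction}

Since Kesten's work on the square lattice~\cite{kesten}, the phase transition of a planar percolation model has usually been studied through crossings of rectangles, in three steps. A finite-size criterion shows that crossing probabilities which are close to one at some scale tend to one. Russo-Seymour-Welsh (RSW) theory~\cite{russo,sw} shows that they are non-degenerate when neither the model nor its dual satisfies this criterion. A threshold argument then shows that this happens for only one value of the parameter.

Ahlberg, Tassion and Teixeira~\cite{att} completed this program for Poisson Boolean percolation with unbounded radii. The model is not self-dual, and its correlations may decay arbitrarily slowly, which makes the second and third steps of their proof long. The purpose of this paper is to replace each of these two steps by an elementary argument of about a page.

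\paragraph{The phase transition for Poisson Boolean percolation}

Take a Poisson process of intensity $\lambda$ in $\R^2$, and center a closed disc at each of its points, the radii being independent with law $\mu$. The union $\mathcal O$ of the discs is the \emph{occupied} set, and $\mathcal V=\R^2\setminus\mathcal O$ is the \emph{vacant} set. Our standing assumption is
\begin{equation}\label{e:moment}
0<\int z^2\,\mu(\dd z)<\infty .
\end{equation}
The lower bound, which is implicit in~\cite{att}, only says that the radii are not all zero. If the upper bound fails, the whole plane is covered for every $\lambda>0$, see~\cite{hall}.

Let $B(r)$ be the closed disc of radius $r$ about the origin. The event $0\lro\partial B(r)$ is that an occupied path joins the origin to $\partial B(r)$, and $0\lro\infty$ means that this holds for all $r$. With similar notation for vacant paths, the critical parameters are
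\[
\lambda_c:=\sup\{\lambda\ge0:\Pr_\lambda[0\lro\infty]=0\},\qquad
\lambda_c^\star:=\inf\{\lambda\ge0:\Pr_\lambda[0\lrv\infty]=0\}.
\]
We write $\cross(r,h)$ if the left and right sides of $[0,r]\times[0,h]$ are joined by an occupied path within this rectangle, and $\cross^\star(r,h)$ if they are joined by a vacant one. The following is Theorem~1.1 of~\cite{att}.

\begin{thm}\label{t:main}
Under~\eqref{e:moment} we have $0<\lambda_c<\infty$, and the following hold for every $\kappa>0$.
\begin{enumerate}[(i)]
\item If $\lambda>\lambda_c$, then $\Pr_\lambda[\cross(\kappa r,r)]\to1$ as $r\to\infty$.
\item There is $c=c(\kappa)>0$ such that $c<\Pr_{\lambda_c}[\cross(\kappa r,r)]<1-c$ for all $r\ge1$.
\item If $\lambda<\lambda_c$, then $\Pr_\lambda[\cross(r,\kappa r)]\to0$ as $r\to\infty$.
\end{enumerate}
Furthermore, $\Pr_{\lambda_c}$-almost surely all components of $\mathcal O$ and of $\mathcal V$ are bounded.
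\end{thm}

With a few more lines, the proof also gives the one-arm estimates in Theorems~1.2 and~1.3 of~\cite{att}.

\begin{thm}\label{t:arms}
Under~\eqref{e:moment} we have $\lambda_c^\star=\lambda_c$. Moreover, with constants $c,C\in(0,\infty)$ that do not depend on $r\ge1$,
\begin{enumerate}[(i)]
\item $\Pr_{\lambda_c}[0\lrv\partial B(r)]\le Cr^{-c}$;
\item $\Pr_\lambda[0\lrv\partial B(r)]\le Ce^{-cr}$ for each $\lambda>\lambda_c$.
\end{enumerate}
If $\int z^{2+\alpha}\mu(\dd z)<\infty$ for some $\alpha>0$, then also
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $\Pr_{\lambda_c}[0\lro\partial B(r)]\le Cr^{-c}$;
\item $\Pr_\lambda[0\lro\partial B(r)]\le Cr^{-\alpha}$ for each $\lambda<\lambda_c$.
\end{enumerate}
\end{thm}

\begin{remark}
In~\cite{att} the statements about the vacant set require an extra logarithm in the moment condition. That~\eqref{e:moment} suffices is known from~\cite{att2,penrose}.
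\end{remark}

We next describe the three steps. All of them concern the probabilities
\[
p_\lambda(r):=\Pr_\lambda[\cross(3r,r)]\qquad\text{and}\qquad p^\star_\lambda(r):=\Pr_\lambda[\cross^\star(3r,r)].
\]

\paragraph{Finite-size criterion}
As in~\cite{att}, let
\begin{equation}\label{e:lambdas}
\lambda_0:=\sup\Big\{\lambda:\lim_{r\to\infty}p^\star_\lambda(r)=1\Big\},\qquad
\lambda_1:=\inf\Big\{\lambda:\lim_{r\to\infty}p_\lambda(r)=1\Big\}.
\end{equation}
A classical renormalization shows that $\mathcal V$ percolates below $\lambda_0$, that $\mathcal O$ percolates above $\lambda_1$, and that $p_\lambda(r)$ and $p_\lambda^\star(r)$ stay away from one for $\lambda\in[\lambda_0,\lambda_1]$. No novelty is claimed for this step.

\paragraph{Russo-Seymour-Welsh theory}
Consider the occupied cluster of a segment on the bottom of a strip, and suppose that it reaches a vertical line some distance to the right. Together with its mirror image in this line, it forms an arch. A vacant crossing of the strip that starts under the arch has to hit one of the two halves. When it hits the left half, no occupied crossing can pass between it and the cluster. Since the discs that miss the cluster are not affected by conditioning on it, this observation becomes an inequality between $p_\lambda(r)$ and $p^\star_\lambda(r)$. The inequality shows that if either stays away from one, then the other stays away from zero.

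\paragraph{Sharp thresholds}
The derivative in $\lambda$ of the probability of crossing an annulus is the expected measure $X$ of the set of discs that would join the inner cluster to the outer one. Freeze the inner cluster. By RSW, a given disc touching it is very likely to be surrounded by an occupied circuit. By FKG, this remains true given that the disc touches the outer cluster, and the circuit then provides another connection. Thus $X$ is large under its size-biased law, and we deduce that its mean is large. This forces $\lambda_0=\lambda_1$.

\paragraph{Some previous works}
The model goes back to Gilbert~\cite{gilbert}, and Gou\'er\'e~\cite{gouere} proved that $\lambda_c>0$ under~\eqref{e:moment}. For bounded radii, RSW estimates are due to Roy~\cite{roy} for the vacant set, and Alexander~\cite{alexander} treated the occupied set with fixed radii. The proof in~\cite{att} extends the multi-scale RSW argument of Tassion~\cite{tassion}, and obtains the sharp threshold from Talagrand's inequality through a two-stage construction of the process.

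Two later tools can be substituted for these steps, and they give the shortest route to Theorem~\ref{t:main} that we could assemble from the literature. The first is the RSW theorem of K\"ohler-Schindler and Tassion~\cite{kst}, which holds for all symmetric positively associated models and is proved by propagating quasi-crossings through a cascade of scales. Baldasso~\cite{baldasso} has recently used it to rule out critical percolation in a class of models which includes the present one when $\int z^2\log z\,\mu(\dd z)<\infty$. The second is the OSSS inequality for decision trees, which was applied to the Boolean model by Duminil-Copin, Raoufi and Tassion~\cite{drt} and extended to Poisson space by Last, Peccati and Yogeshwaran~\cite{lpy}. We need neither tool, and the arguments that replace them are considerably shorter than their proofs. In return, our arguments are less general, as they use the independence of the discs.

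Several of the ideas below are borrowed. The overall plan, the recursion in Section~\ref{s:finite} and the circuit estimate in Section~\ref{ss:consequences} are adapted from~\cite{att}. The summation of the errors caused by large discs is in the spirit of~\cite{gouere,penrose}. Reflecting an explored set is the original idea of~\cite{russo,sw}, where it is applied to a lowest crossing. Working with connections between boundary segments of a strip is taken from Duminil-Copin and Tassion~\cite{dt20}, see also~\cite{kst}. Conditioning on a cluster in the derivative comes from~\cite{dt16}, and producing many pivotal points from circuits is Kesten's idea~\cite{kesten}. What we have not found in earlier work are the proofs of Lemma~\ref{l:strip} and Proposition~\ref{p:contact}. Neither conditions on an extremal path, an operation which is awkward in the continuum.

\paragraph{Organization of the paper}
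Section~\ref{s:prelim} collects the standard facts that we use. The three steps occupy Sections~\ref{s:finite}, \ref{s:rsw} and~\ref{s:sharp}. They are put together in Section~\ref{s:proofs}, and Section~\ref{s:open} closes with a question.

\section{Notation and preliminary results}\label{s:prelim}

We put $\Lambda_s:=[-s,s]^2$. Constants may depend on $\mu$ unless we say otherwise.

\subsection{Definition of the process}

Identify $(x,z)\in\R^2\times[0,\infty)$ with the closed disc of center $x$ and radius $z$, and let $\nu:=\dd x\,\mu(\dd z)$. Under $\Pr_\lambda$, the set $\omega$ of discs is a Poisson process of intensity $\lambda\nu$. Its law is invariant under isometries of the plane. For $S\subset\R^2$ we write
\[
[S]:=\{\text{discs that meet }S\},\qquad \omega^S:=\omega\setminus[S].
\]
Since $\nu[B(r)]=\pi\int(r+z)^2\mu(\dd z)<\infty$, we may assume that every bounded set meets finitely many discs of $\omega$. The components of $\mathcal O$ and $\mathcal V$ are then path-connected. Two sets are joined by an occupied path exactly when they are joined by a \emph{chain}, that is, by a finite sequence of discs of $\omega$ in which consecutive discs intersect.

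Recall that the restrictions of $\omega$ to disjoint sets of discs are independent, and that adding an independent process of intensity $h\nu$ produces the law $\Pr_{\lambda+h}$. In particular, $p_\lambda(r)$ and $p^\star_\lambda(r)$ are monotone and continuous in $\lambda$. We quote two further facts. The \emph{FKG inequality}~\cite[Theorem~20.4]{lp} states that
\[
\Pr_\lambda[E\cap E']\ge\Pr_\lambda[E]\,\Pr_\lambda[E']
\]
if $E$ and $E'$ are both increasing (preserved by adding discs) or both decreasing. The inequality is therefore reversed if one is increasing and the other decreasing. The \emph{Mecke formula}~\cite[Theorem~4.4]{lp} states that, for measurable $\Phi\ge0$,
\begin{equation}\label{e:mecke}
\E_\lambda\sum_{\xi\subset\omega\text{ finite}}\Phi(\xi,\omega\setminus\xi)
=\sum_{n\ge0}\frac{\lambda^n}{n!}\int\E_\lambda[\Phi(\xi,\omega)]\,\nu^{n}(\dd\xi).
\end{equation}

\subsection{Crossing events}

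By planar duality, a rectangle has an occupied crossing in one direction if and only if it has no vacant crossing in the other. Hence
\begin{equation}\label{e:duality}
\Pr_\lambda[\cross(r,h)]+\Pr_\lambda[\cross^\star(h,r)]=1.
\end{equation}
Let $\cir(s,t)$ be the event that $\Lambda_t\setminus\interior\Lambda_s$ contains an occupied circuit around the origin, and let $\cir^\star(s,t)$ be its vacant analogue. Such a circuit meets every path from $\Lambda_s$ to $\partial\Lambda_t$.

\begin{lma}\label{l:glue}
For $r>0$ and integers $j\ge1$,
\[
\Pr_\lambda[\cross((2j+1)r,r)]\ge p_\lambda(r)^{2j-1}\qquad\text{and}\qquad
\Pr_\lambda[\cir(r,3r)]\ge p_\lambda(2r)^4 .
\]
The corresponding bounds hold for the vacant set.
\end{lma}

\begin{proof}
For the first bound, apply FKG to horizontal crossings of the $j$ rectangles $[2ir,(2i+3)r]\times[0,r]$, $0\le i<j$, and to vertical crossings of the $j-1$ squares in which they overlap. For the second, apply it to lengthwise crossings of the four $6r$ by $2r$ rectangles that make up the annulus.
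\end{proof}

\subsection{Large discs}

Let $\tau(s):=\int_{(s,\infty)}z^2\mu(\dd z)$, which tends to zero as $s\to\infty$. For $K>0$,
\begin{equation}\label{e:tail}
\nu\{(x,z):z>s,\ |x|\le Kz\}=\pi K^2\tau(s).
\end{equation}
Call a disc $(x,z)$ \emph{$r$-large} if $z>r/3$ and $|x|\le31z$, and let $G_r$ be the event that $\omega$ has no such disc. The $r$-large discs have measure $g(r):=31^2\pi\,\tau(r/3)$, so
\[
\Pr_\lambda[G_r^c]\le\lambda g(r)\to0\qquad\text{as }r\to\infty.
\]
The \emph{$t$-truncated model} is obtained by deleting all discs of radius greater than $t/3$. It satisfies Lemma~\ref{l:glue}, with the same proof, and its restrictions to two sets at distance at least $t$ are independent. A deleted disc that meets $B(10t)$ has $|x|\le10t+z\le31z$, so it is $t$-large. Therefore
\begin{equation}\label{e:agree}
\text{on $G_r$, for every $t\ge r$, the $t$-truncated and the full model agree in $B(10t)$.}
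\end{equation}

\subsection{Conditioning on a cluster}

Let $R$ be a closed rectangle, and let $S_0\subset R$ be compact and path-connected. The \emph{cluster} $\Cc$ of $S_0$ in $R$ consists of $S_0$ and all points joined to it by an occupied path in $R$. Since $D\cap R$ is convex for every disc $D$,
\begin{equation}\label{e:cluster}
\Cc=S_0\cup\bigcup_{D\in\omega\cap[\Cc]}(D\cap R).
\end{equation}
In particular, $\Cc$ is compact and path-connected. The next lemma is the usual Markov property: given $\Cc$, the discs that miss it still form a Poisson process.

\begin{lma}\label{l:markov}
Let $F\ge0$ be measurable, and put $\bar F(S):=\E_\lambda[F(S,\omega^S)]$ for deterministic $S$. Then $\E_\lambda[F(\Cc,\omega^\Cc)]=\E_\lambda[\bar F(\Cc)]$.
\end{lma}

\begin{proof}
For a finite set $\xi$ of discs let $S_\xi:=S_0\cup\bigcup_{D\in\xi}(D\cap R)$. Call $\xi$ admissible if $\xi\subset[R]$ and $S_\xi$ is connected. There is exactly one admissible $\xi\subset\omega$ such that no disc of $\omega\setminus\xi$ meets $S_\xi$, namely $\xi=\omega\cap[\Cc]$. For this set, $S_\xi=\Cc$ and $\omega\setminus\xi=\omega^\Cc$. By~\eqref{e:mecke}, and since $\omega\cap[S]$ and $\omega^S$ are independent for deterministic $S$,
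\[
\E_\lambda[F(\Cc,\omega^\Cc)]=\sum_{n\ge0}\frac{\lambda^n}{n!}\int_{\xi\text{ admissible}}e^{-\lambda\nu[S_\xi]}\,\bar F(S_\xi)\,\nu^n(\dd\xi).
\]
The right-hand side does not change if $F$ is replaced by $\bar F$.
\end{proof}

\section{Finite size criterion for percolation}\label{s:finite}

In this section we run the classical renormalization, truncating the radii at the current scale. Fix $\theta:=1/200$.

\begin{prop}\label{p:finite}
Suppose that $\lambda g(r)<\theta$ and $p_\lambda(r)>1-\theta$ for some $r>0$. Then $p_\lambda(t)\to1$ as $t\to\infty$, and $\Pr_\lambda[0\lro\infty]>0$. This also holds with $p^\star_\lambda$ and $\mathcal V$ in place of $p_\lambda$ and $\mathcal O$.
\end{prop}

\begin{proof}
The proof is identical in the two cases. Let $r_k:=3^kr$, and let $q_k$ be the probability that $\cross(3r_k,r_k)$ fails in the $r_k$-truncated model. By~\eqref{e:agree}, $q_0\le2\theta$.

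Consider $R_k:=[0,9r_k]\times[0,3r_k]\subset B(10r_k)$. In the $r_k$-truncated model, its top and bottom thirds are crossed horizontally independently of each other, each with probability at least $(1-q_k)^7\ge1-7q_k$. Let $e_k$ be the expected number of discs of $\omega$ that meet $R_k$ and have radius in $(r_k/3,r_{k+1}/3]$. If there is no such disc, passing to the $r_{k+1}$-truncated model changes nothing in $R_k$. Hence
\begin{equation}\label{e:recursion}
q_{k+1}\le49q_k^2+e_k .
\end{equation}
The discs counted by the $e_k$ are $r$-large, and none is counted twice, so $\sum_ke_k\le\lambda g(r)<\theta$. By induction, $q_k\le2\theta$ and $q_{k+1}\le q_k/2+e_k$ for all $k$. It follows that $\sum_kq_k\le2(q_0+\sum_ke_k)\le6\theta$.

For $t\in[r_k,3r_k]$, Lemma~\ref{l:glue} and~\eqref{e:agree} give
\begin{equation}\label{e:rate}
1-p_\lambda(t)\le1-\Pr_\lambda[\cross(9r_k,r_k)]\le7\big(q_k+\lambda g(r_k)\big),
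\end{equation}
which tends to zero. Next, by~\eqref{e:agree}, the following has probability at least $1-\sum_kq_k-\Pr_\lambda[G_r^c]>0$: there is an occupied horizontal crossing of $[0,3r_k]\times[0,r_k]$ for every even $k$, and an occupied vertical crossing of $[0,r_k]\times[0,3r_k]$ for every odd $k$. Consecutive crossings intersect, so they lie in an unbounded component. Such a component contains a rational point, and translation invariance gives $\Pr_\lambda[0\lro\infty]>0$.
\end{proof}

Recall the parameters $\lambda_0$ and $\lambda_1$ from~\eqref{e:lambdas}.

\begin{cor}\label{c:window}
We have $0<\lambda_0\le\lambda_1<\infty$. Moreover, there is $r_0$ such that $p_\lambda(r)\le1-\theta$ and $p_\lambda^\star(r)\le1-\theta$ for all $\lambda\in[\lambda_0,\lambda_1]$ and $r\ge r_0$.
\end{cor}

\begin{proof}
The set $J:=\{\lambda:p_\lambda(r)\to1\}$ consists exactly of those $\lambda$ that satisfy the hypothesis of Proposition~\ref{p:finite}. It is therefore open in $[0,\infty)$, and so is its vacant analogue $J^\star$. The two sets are disjoint, since $p_\lambda(r)+p_\lambda^\star(r)\le1$ by~\eqref{e:duality}. Clearly $0\in J^\star$.

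To see that $J\ne\varnothing$, pick $m$ with $\mu((0,m])>0$ and keep only the discs of radius at most $m$. They form a Boolean model for which $g(3m)=0$. For large $\lambda$ they cover $[0,9m]\times\{0\}$ with probability greater than $1-\theta$. Proposition~\ref{p:finite} then applies to this model, and $\lambda\in J$ because restoring the other discs only helps.

By monotonicity, $J^\star=[0,\lambda_0)$ and $J=(\lambda_1,\infty)$ with $0<\lambda_0\le\lambda_1<\infty$. By Proposition~\ref{p:finite} again, any $r_0$ with $\lambda_1g(r_0)<\theta$ has the required property.
\end{proof}

\section{Russo-Seymour-Welsh theory}\label{s:rsw}

By~\eqref{e:duality}, $1-p_\lambda^\star(r)$ is the probability of an occupied crossing of an $r$ by $3r$ rectangle in the easy direction. The following theorem thus passes from easy to hard crossings, for both the occupied and the vacant set.

\begin{thm}[RSW]\label{t:rsw}
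For every $\eps\in(0,1)$ there is $c>0$, depending on $\eps$ only, such that for all $\lambda,r>0$,
\[
p_\lambda^\star(r)\le1-\eps\ \Longrightarrow\ p_\lambda(r)\ge c
\qquad\text{and}\qquad
p_\lambda(r)\le1-\eps\ \Longrightarrow\ p^\star_\lambda(r)\ge c.
\]
\end{thm}

\subsection{Consequences of Theorem~\ref{t:rsw}}\label{ss:consequences}

\begin{cor}\label{c:box}
There is $c_0>0$ such that $p_\lambda(r)\ge c_0$ and $p^\star_\lambda(r)\ge c_0$ for all $\lambda\in[\lambda_0,\lambda_1]$ and $r>0$.
\end{cor}

\begin{proof}
For $r\ge r_0$, combine Corollary~\ref{c:window} and Theorem~\ref{t:rsw}. For $r<r_0$, note that the segment $[0,3r_0]\times\{0\}$ is entirely occupied with positive probability at $\lambda_0$, and entirely vacant with positive probability at $\lambda_1$.
\end{proof}

\begin{cor}\label{c:circuits}
There are $\beta\in(0,1)$ and $s_0$ such that for all $\lambda\in[\lambda_0,\lambda_1]$, $s\ge s_0$ and integers $n\ge1$,
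\[
\Pr_\lambda[\cir(s,9^ns)]\ge1-\beta^n\qquad\text{and}\qquad
\Pr_\lambda[\cir^\star(s,9^ns)]\ge1-\beta^n-\lambda_1g(s).
\]
For these $\lambda$, almost surely all components of $\mathcal O$ and of $\mathcal V$ are bounded.
\end{cor}

\begin{proof}
Choose $s_0$ with $\lambda_1g(s_0)\le c_0^4/2$, and let $\beta:=1-c_0^4/2$. For $0\le j<n$ put $t_j:=9^js$, and let $E_j$ be the event that $\cir(t_j,3t_j)$ occurs in the $t_j$-truncated model. It is determined by the discs whose centers satisfy $2t_j/3\le\|x\|_\infty\le10t_j/3$, so the $E_j$ are independent. By Lemma~\ref{l:glue} and~\eqref{e:agree}, each has probability at least $c_0^4/2$. Each implies $\cir(s,9^ns)$, which proves the first bound. The second is proved in the same way, except that we need $G_s$ to ensure that the circuit is still vacant in the full model.

Letting $n\to\infty$, we see that $\Lambda_s$ meets an unbounded component of $\mathcal O$ or $\mathcal V$ with probability at most $\lambda_1g(s)$. Now let $s\to\infty$.
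\end{proof}

\subsection{Proof of Theorem~\ref{t:rsw}}

Rescaling the plane only changes $\lambda$ and $\mu$, so we may take $r=18$. We drop $\lambda$ from the notation. Define
\[
\Sigma:=\R\times[0,18],\qquad I_j:=[j-\tfrac12,j+\tfrac12]\times\{0\}\quad(j\in\mathbb Z),\qquad \ell:=\{3\}\times\R .
\]
A \emph{$j$-crossing} is a path in $\Sigma$ from $I_j$ to the top of $\Sigma$. By planarity,
\begin{equation}\label{e:planar}
\text{if $i<j<k$, then every $j$-crossing meets every path in $\Sigma$ from $I_i$ to $I_k$.}
\end{equation}
Let $a$ and $a^\star$ be the probabilities that there is an occupied, respectively vacant, $j$-crossing. They do not depend on $j$. Let also $b:=\Pr[\cross(6,18)]$.

We first bound the probability of getting around a deterministic obstacle; see Figure~\ref{f:arch}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=.9]
\draw (-1,0)--(7,0) (-1,4)--(7,4);
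\foreach \j in {0,...,6}{\node[below] at (\j,-.05) {$I_{\j}$};}
\foreach \j in {0,...,7}{\draw (\j-.5,-.08)--(\j-.5,.08);}
\draw[gray,dashed] (3,0)--(3,4.3) node[above,black] {$\ell$};
\draw[line width=2pt] (-.5,0)--(.5,0);
\draw[line width=2pt] (0,0) .. controls (-.4,2.6) and (1.4,2.9) .. (3,2.3);
\draw[line width=2pt,gray!50] (5.5,0)--(6.5,0);
\draw[line width=2pt,gray!50] (6,0) .. controls (6.4,2.6) and (4.6,2.9) .. (3,2.3);
\node at (.2,2.4) {$S$};
\node at (5.8,2.4) {$S'$};
\draw[thick,densely dotted] (3.2,0) .. controls (3.4,1.3) and (1.8,2) .. (2.2,4);
\node at (1.9,3.5) {$\gamma$};
\draw[thick] (2,0) .. controls (2.3,.7) and (1.2,.9) .. (1.5,1.7);
\end{tikzpicture}
\caption{A vacant $3$-crossing $\gamma$ must hit $S$ or its mirror image $S'$. Here it hits $S$, so an occupied path from $I_2$ that avoids $S$ cannot reach the top.}
\label{f:arch}
\end{figure}

\begin{lma}\label{l:reflect}
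Let $S\subset\Sigma$ be a compact path-connected set that contains $I_0$ and meets $\ell$. Let $E_S$ be the event that some occupied $2$-crossing avoids $S$. Then $\Pr[E_S]\le\sqrt{1-a^\star}$.
\end{lma}

\begin{proof}
Let $S'$ and $E_S'$ be the mirror images of $S$ and $E_S$ in $\ell$. Thus $E_S'$ is the event that some occupied $4$-crossing avoids $S'$. Suppose that there is a vacant $3$-crossing $\gamma$. The set $S\cup S'$ contains a path from $I_0$ to $I_6$, so $\gamma$ meets it by~\eqref{e:planar}. If $\gamma$ meets $S$, then $S\cup\gamma$ contains a path from $I_0$ to $I_3$. An occupied $2$-crossing meets this path and cannot meet $\gamma$, so $E_S$ fails. Symmetrically, if $\gamma$ meets $S'$, then $E_S'$ fails. Both events are increasing, and FKG gives
\[
\Pr[E_S]^2\le\Pr[E_S\cap E_S']\le1-a^\star.\qedhere
\]
\end{proof}

We now let the obstacle be the cluster of $I_0$. Put $\psi(x):=x(1-\sqrt{1-x})$, which is an increasing homeomorphism of $[0,1]$.

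\begin{lma}\label{l:strip}
We have $\psi(ab)+\psi(a^\star)\le1$.
\end{lma}

\begin{proof}
Let $U$ be the event that an occupied path in $\Sigma$ joins $I_0$ to $\ell$, and let $A$ be the event that there is an occupied $2$-crossing. We show that
\[
\psi(ab)\le\Pr[U\cap A]\le1-\psi(a^\star).
\]

By FKG, with probability at least $ab$ there are both an occupied $0$-crossing and an occupied horizontal crossing of $[-3,3]\times[0,18]$. The former either reaches a vertical side of this rectangle or meets the latter. In both cases $U$ or its mirror image in $\{0\}\times\R$ occurs. Applying FKG to the complements of these two events gives $(1-\Pr[U])^2\le1-ab$. Hence $\Pr[U\cap A]\ge a\Pr[U]\ge\psi(ab)$.

For the upper bound, let $L\ge3$, and define $U_L$ and $A_L$ like $U$ and $A$, with the paths confined to $R:=[-L,L]\times[0,18]$. Let $\Cc$ be the cluster of $I_0$ in $R$, and let $N:=\{\Cc\cap I_2=\varnothing\}$. By~\eqref{e:planar}, a vacant $1$-crossing forces $N$, so $\Pr[N]\ge a^\star$.

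On $U_L$, the cluster $\Cc$ meets $\ell$. On $A_L\cap N$, there is an occupied $2$-crossing in $R$ which starts outside $\Cc$, and hence avoids $\Cc$. By~\eqref{e:cluster} it is covered by discs of $\omega^\Cc$, so that $\omega^\Cc\in E_\Cc$. For deterministic $S$ we have $\Pr[\omega^S\in E_S]\le\Pr[E_S]$. Lemmas~\ref{l:markov} and~\ref{l:reflect} therefore give
\[
\Pr[U_L\cap A_L\cap N]\le\Pr\big[N,\ \Cc\cap\ell\ne\varnothing,\ \omega^\Cc\in E_\Cc\big]\le\sqrt{1-a^\star}\;\Pr[N].
\]
Consequently,
\[
\Pr[U_L\cap A_L]\le1-\Pr[N]\big(1-\sqrt{1-a^\star}\big)\le1-\psi(a^\star).
\]
As $L\to\infty$, the events $U_L\cap A_L$ increase to $U\cap A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rsw}]
Write $p:=p(18)$ and $p^\star:=p^\star(18)$. If there is no vacant $j$-crossing for $j=1,\dots,54$, then by duality the $54$ by $18$ rectangle above these segments has an occupied horizontal crossing. So $p\ge(1-a^\star)^{54}$ by FKG, and likewise $p^\star\ge(1-a)^{54}$. By Lemma~\ref{l:glue} and~\eqref{e:duality}, we also have
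\[
p^\star\ge\Pr[\cross^\star(54,6)]\ge p^\star(6)^7=(1-b)^7\ge(1-b)^{54}.
\]
Inserting these three bounds in Lemma~\ref{l:strip} yields
\begin{equation}\label{e:rsw}
\psi\Big(\big(1-(p^\star)^{1/54}\big)^2\Big)+\psi\big(1-p^{1/54}\big)\le1 .
\end{equation}
The two terms are decreasing homeomorphisms of $[0,1]$, evaluated at $p^\star$ and at $p$. If one of $p,p^\star$ is at most $1-\eps$, then its term is bounded away from zero. The other term is then bounded away from one, so the other probability is bounded away from zero. All these bounds depend only on $\eps$.
\end{proof}

\section{Sharpness of the phase transition}\label{s:sharp}

It remains to show that the interval on which Corollaries~\ref{c:box} and~\ref{c:circuits} hold is a single point.

\begin{thm}\label{t:sharp}
We have $\lambda_0=\lambda_1$.
\end{thm}

As in the previous section, we first prove an estimate for a deterministic set, and then let that set be a cluster.

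\subsection{Discs touching a fixed set}

Let $\Sc_r$ be the family of compact path-connected sets $S$ with $\Lambda_r\subset S\subset\interior\Lambda_{3r}$. For $S\in\Sc_r$, let $T_S$ be the union of $\partial\Lambda_{3r}$ and all chains of discs of $\omega^S$ that start from $\partial\Lambda_{3r}$. This set is path-connected and increasing in $\omega$. Define
\[
X_S:=\nu\big([S]\cap[T_S]\big),
\]
the measure of the set of discs that would join $S$ to $T_S$. It is a function of $\omega^S$, bounded by $\nu[\Lambda_{3r}]$.

\begin{prop}\label{p:contact}
For every $M>0$ there is $r$ such that $\E_\lambda[X_S]\ge M$ for all $S\in\Sc_r$ and $\lambda\in[\lambda_0,\lambda_1]$.
\end{prop}

\begin{proof}
Let $r=9^ns$, with $n\ge1$ and $s\ge s_0$ to be chosen. Put $Y:=\lambda X_S$, and let $N$ be the event that no occupied path joins $S$ to $\partial\Lambda_{3r}$. In a chain from $\partial\Lambda_{3r}$ to $S$, the first disc that meets $S$ also meets $T_S$. So $N$ occurs if and only if $\omega$ has no disc in $[S]\cap[T_S]$. Since $\omega\cap[S]$ is independent of $\omega^S$,
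\begin{equation}\label{e:void}
\Pr_\lambda[N\mid\omega^S]=e^{-Y}.
\end{equation}
The event $\cross(3r,r)$ rules out $N$, so Corollary~\ref{c:box} gives
\begin{equation}\label{e:first}
\E_\lambda[1-e^{-Y}]\ge c_0 .
\end{equation}

On the other hand, by~\eqref{e:void} and Fubini's theorem,
\begin{equation}\label{e:fubini}
\E_\lambda[Ye^{-Y}]=\E_\lambda[Y\ind_N]=\lambda\int_{[S]}\Pr_\lambda\big[\{D\text{ meets }T_S\}\cap N\big]\,\nu(\dd D).
\end{equation}
Fix a disc $D\in[S]$ with center $x$ and radius at most $s$, and let $H$ be the translate of $\cir(s,r)$ by $x$. Suppose that $D$ meets $T_S$. Then both $S$ and $T_S$ meet $x+\Lambda_s$, and neither fits inside $x+\interior\Lambda_r$. If $H$ occurs, the circuit therefore meets both sets, and $N$ fails. The events $\{D\text{ meets }T_S\}$ and $H$ are increasing, so FKG and Corollary~\ref{c:circuits} give
\[
\Pr_\lambda\big[\{D\text{ meets }T_S\}\cap N\big]\le\Pr_\lambda\big[\{D\text{ meets }T_S\}\cap H^c\big]\le\beta^n\,\Pr_\lambda[D\text{ meets }T_S].
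\]
A disc $(x,z)\in[S]$ with $z>s$ satisfies $|x|\le5r+z\le(5\cdot9^n+1)z$. For these discs we bound the integrand in~\eqref{e:fubini} by one and use~\eqref{e:tail}. Altogether,
\begin{equation}\label{e:second}
\E_\lambda[Ye^{-Y}]\le\beta^n\,\E_\lambda[Y]+\eps,\qquad\text{where }\eps:=\lambda_1\pi(5\cdot9^n+1)^2\tau(s).
\end{equation}

For $y\ge0$ and $k>0$ we have $1-e^{-y}\le y/k+e^kye^{-y}$. Indeed, the first term on the right is at least $1$ when $y\ge k$, and the second is at least $y$ when $y\le k$. Hence~\eqref{e:first} and~\eqref{e:second} imply
\[
c_0\le\big(1/k+e^k\beta^n\big)\E_\lambda[Y]+e^k\eps .
\]
Take $k:=4\lambda_1M/c_0$, then $n$ such that $e^k\beta^n\le1/k$, and then $s$ such that $e^k\eps\le c_0/2$. None of these choices depends on $S$ or $\lambda$. We obtain $\E_\lambda[Y]\ge c_0k/4=\lambda_1M$, and so $\E_\lambda[X_S]\ge M$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}

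Given $M$, take $r$ from Proposition~\ref{p:contact}. Let $f(\lambda)$ be the probability of an occupied path from $\Lambda_r$ to $\partial\Lambda_{3r}$, and let $\Cc$ be the cluster of $\Lambda_r$ in $\Lambda_{3r}$. There is no such path precisely when $\Cc\in\Sc_r$. For $\lambda\in[\lambda_0,\lambda_1]$, this has probability at least $\Pr_\lambda[\cir^\star(r,3r)]\ge c_0^4$.

Add to $\omega$ an independent Poisson process of intensity $h\nu$. If $\Cc\in\Sc_r$, then any new disc in $[\Cc]\cap[T_\Cc]$ creates a path from $\Lambda_r$ to $\partial\Lambda_{3r}$. Thus
\[
f(\lambda+h)-f(\lambda)\ge\E_\lambda\big[\ind_{\{\Cc\in\Sc_r\}}(1-e^{-hX_\Cc})\big].
\]
By Fatou's lemma, followed by Lemma~\ref{l:markov} and Proposition~\ref{p:contact},
\[
\liminf_{h\downarrow0}\frac{f(\lambda+h)-f(\lambda)}h\ge\E_\lambda\big[\ind_{\{\Cc\in\Sc_r\}}X_\Cc\big]\ge M\,\Pr_\lambda[\Cc\in\Sc_r]\ge c_0^4M
\]
for all $\lambda\in[\lambda_0,\lambda_1]$. As $f$ is non-decreasing, integration gives $1\ge f(\lambda_1)-f(\lambda_0)\ge c_0^4M(\lambda_1-\lambda_0)$. Since $M$ is arbitrary, $\lambda_0=\lambda_1$.\qed

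\section{Proof of main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}

By Proposition~\ref{p:finite}, $\Pr_\lambda[0\lro\infty]>0$ for $\lambda>\lambda_1$, and $\Pr_\lambda[0\lrv\infty]>0$ for $\lambda<\lambda_0$. By Corollary~\ref{c:circuits}, all components of $\mathcal O$ and $\mathcal V$ are almost surely bounded at $\lambda_0=\lambda_1$. Together with Corollary~\ref{c:window}, this shows that
\[
\lambda_c=\lambda_c^\star=\lambda_0=\lambda_1\in(0,\infty),
\]
and proves the last assertion of the theorem. Given $\kappa>0$, choose $j\ge1$ with $2j+1\ge\max\{\kappa,1/\kappa\}$. Lemma~\ref{l:glue} and~\eqref{e:duality} give
\[
p_\lambda(r)^{2j-1}\le\Pr_\lambda[\cross(\kappa r,r)]\le1-p_\lambda^\star(\kappa r)^{2j-1}
\quad\text{and}\quad
\Pr_\lambda[\cross(r,\kappa r)]\le1-p^\star_\lambda(r)^{2j-1}.
\]
Parts (i) and (iii) now follow from~\eqref{e:lambdas}, and part (ii) from Corollary~\ref{c:box}.\qed

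\subsection{Proof of Theorem~\ref{t:arms}}

We have just seen that $\lambda_c^\star=\lambda_c$. It suffices to prove the four bounds for large radii. Note that a finite moment of order $2+\alpha$ gives $g(s)=O(s^{-\alpha})$.

For (i) and (iii), apply Corollary~\ref{c:circuits} with $s=\sqrt r$ and the largest $n$ such that $9^ns\le r/2$. Then $\beta^n$ decays polynomially in $r$, and a circuit of one kind blocks all paths of the other kind from $0$ to $\partial B(r)$.

For (ii) and (iv), the circuit bound in Lemma~\ref{l:glue} gives
\[
\Pr_\lambda[0\lrv\partial B(3t)]\le4(1-p_\lambda(t))\qquad\text{and}\qquad
\Pr_\lambda[0\lro\partial B(3t)]\le4(1-p^\star_\lambda(t)).
\]
The left-hand sides decrease in $t$, so it is enough to bound the right-hand sides along a sequence of scales tending to infinity with bounded ratios.

Let $\lambda>\lambda_c$, and fix $r$ as in the hypothesis of Proposition~\ref{p:finite}. Put $t_k:=(2^{k+1}-1)r$, and let $\tilde q_k$ be the probability that $\cross(3t_k,t_k)$ fails in the $r$-truncated model, so that $\tilde q_0\le2\theta$. The rectangle $[0,3t_{k+1}]\times[0,t_{k+1}]$ has length at most $9t_k$, and contains two horizontal strips of height $t_k$ at distance $r$. As in~\eqref{e:recursion}, but now without an error term, $\tilde q_{k+1}\le49\tilde q_k^2$. Hence $1-p_\lambda(t_k)\le\tilde q_k\le2^{-2^k}\le2^{-t_k/(2r)}$, which proves (ii).

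Finally, let $\lambda<\lambda_c$, and use the notation from the proof of Proposition~\ref{p:finite} for the vacant set. We have $e_k\le\lambda g(r_k)=O(r_k^{-\alpha})$, and $49q_k\le3^{-\alpha}/2$ for large $k$. By~\eqref{e:recursion}, the numbers $y_k:=r_k^\alpha q_k$ then satisfy $y_{k+1}\le y_k/2+O(1)$, so they are bounded. Now~\eqref{e:rate} gives $1-p_\lambda^\star(t)=O(t^{-\alpha})$, which proves (iv).\qed

\section{Open problems}\label{s:open}

The methods of~\cite{att} also apply to Voronoi and confetti percolation, which are not covered here. In those models, revealing a cluster also gives information about the colors of points outside it, and Lemma~\ref{l:markov} has no direct counterpart. We do not know whether the arguments of Sections~\ref{s:rsw} and~\ref{s:sharp} can be adapted to them without losing their brevity.

\end{document}
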